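# Local well-posedness of the Euler–Korteweg equations in domains with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness, continuous dependence and persistence of regularity for the Euler–Korteweg equations with impermeable walls. The result holds in smooth bounded domains, exterior domains and half-spaces of any dimension $d\ge2$. It allows general capillarity and pressure laws, large data with vorticity, and a Neumann or Dirichlet condition on the density. The proof adapts a splitting used by Aiki and Iguchi for vortex filaments.

## 1. Introduction

The Euler–Korteweg equations for an inviscid capillary fluid are

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla g(\rho)=\nabla\Big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\Big).\tag{1}$$

Here $g$ and $K>0$ are smooth on an open interval $I\subset(0,\infty)$. No sign is imposed on $g'$. Quantum hydrodynamics is the case $K=c/\rho$.

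Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a half-space or a connected smooth open set with compact boundary, and let $n$ be its outer normal. Fix $\rho_b\in C^\infty(\overline\Omega;I)$, constant outside a bounded set. On $\partial\Omega$ we impose $u\cdot n=0$ and one of the following conditions:

- **(N)** $\sqrt{K(\rho)}\,\partial_n\rho=\sqrt{K(\rho_b)}\,\partial_n\rho_b$. For constant $\rho_b$ this is the usual condition $\partial_n\rho=0$.
- **(D)** $\rho=\rho_b$, where $\rho_b$ is assumed locally constant on $\partial\Omega$.

### Previous results

Benzoni-Gavage, Danchin and Descombes [6] proved local well-posedness on $\mathbb R^d$ in $H^{s+1}\times H^s$ for $s>d/2+1$. Berti, Maspero and Murgante [7] treated irrotational flows on the torus. Much less is known in the presence of a boundary.

- Audiard [3] studied the linearized problem in a half-space.
- Audiard and Vassenet [4] obtained nonlinear a priori estimates under (D). Their analysis requires a half-space, $K=1/\rho$ and irrotational flow. This is the closest previous result.
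- In bounded domains, Eiter, Lasarzik and Śliwiński [9] constructed generalized (energy-variational) solutions for constant $K$.
- Antonelli and Cacchiò [2] proved a zero capillarity limit under $\partial_n\rho=0$, assuming that weak solutions exist.

Some special cases are accessible by other means. Quantum fluids on an interval are treated in [11]. When $\partial_n\rho=0$, potential quantum flows reduce to a semilinear Schrödinger equation, and flat walls can be removed by reflection. To my knowledge, no existence theorem for strong solutions of the general system was known in a curved domain, or under (D) in a half-space.

### The result

Let $r=r(\rho)$ be a primitive of $\sqrt K$. Put $J=r(I)$, $r_b=r(\rho_b)$ and $\sigma=r-r_b$. Regard $\rho$, $g$, $\kappa=\sqrt K$ and $a=\rho\kappa$ as functions of $r$. For $W=(\sigma,u)$ the problem becomes

$$\partial_t\sigma+u\cdot\nabla r+a\operatorname{div}u=0,\qquad \partial_tu+u\cdot\nabla u+\nabla g=\nabla(\kappa\Delta r),\tag{2}$$

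$$u\cdot n=0\quad\text{and}\quad \partial_n\sigma=0\ \ \text{(N)}\quad\text{or}\quad\sigma=0\ \ \text{(D)}\qquad\text{on }\partial\Omega.\tag{3}$$

Write $\mathbb H^m=H^{m+1}(\Omega)\times H^m(\Omega)^d$, and fix an even integer

$$s=2k>d/2+1.$$

Let $W_0\in\mathbb H^s$, with $r_b+\sigma_0$ taking values in a compact set $J_0\subset J$. Differentiating (2) formally at $t=0$ determines the *jets* $W_j=(\sigma_j,u_j)\in\mathbb H^{s-2j}$, $j\le k$, which represent $\partial_t^jW(0)$.

We write $W_0\in\mathcal M^s$ if $W_0,\dots,W_{k-1}$ satisfy (3) and, in case (D), also $\sigma_k|_{\partial\Omega}=0$. These compatibility conditions are necessary for a solution of class (4) below.

**Theorem.** *Assume (N) or (D), and let $W_0\in\mathcal M^s$.*

1. *There are $T>0$ and a solution of (2)–(3) with $W(0)=W_0$ and*
$$W\in\bigcap_{j=0}^kC^j([0,T];\mathbb H^{s-2j}).\tag{4}$$
*The time $T$ depends on $W_0$ only through $J_0$ and a bound for $\|W_0\|_{\mathbb H^s}$.*
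2. *The solution is unique among solutions in $L^\infty(0,T;\mathbb H^s)$ for which $r$ stays in a compact subset of $J$. Two such solutions satisfy $\|W(t)-\tilde W(t)\|_{\mathbb H^0}\le C\|W(0)-\tilde W(0)\|_{\mathbb H^0}$.*
3. *The map $W_0\mapsto W$ is continuous from $\mathcal M^s\subset\mathbb H^s$ to the class (4).*
4. *If also $W_0\in\mathcal M^{s'}$ for an even $s'>s$, then (4) holds with $s'$ on the same interval. In particular, data compatible to all orders give solutions in $C^\infty([0,T]\times\overline\Omega)$.*

The threshold $s>d/2+1$ is that of [6], although we treat only even $s$. For $d\le5$ one can take $s=4$. We do not claim that $T$ is uniform in the zero capillarity limit.

### The method

Aiki and Iguchi [1] study a Schrödinger-type system whose dispersive operator has a kernel. They split the unknown into its kernel component and a dispersive component. They use the fact that a time derivative of the kernel component costs one space derivative instead of two, and they cancel the remaining first-order terms with a scalar weight.

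For (2), the kernel consists of the solenoidal fields and the weight is $\rho$. Weights and Helmholtz projections also appear in [6], combined with spatial derivatives, but spatial derivatives do not preserve (3). We therefore differentiate the dispersive component only in time, as is done for hyperbolic problems in [8, 12], and estimate the kernel component through its vorticity. The coupling between the two appears to lose one derivative. The cheaper time derivative of the kernel component recovers it (Lemma 2).

One more device is needed, because freezing either factor of $u\cdot\nabla r$ in an iteration loses a derivative. We split this product by identity (6), which replaces Bony's paraproduct and respects the boundary condition.

## 2. Standard tools

We write $\|\cdot\|_m$ for the $H^m(\Omega)$ norm and $C^j(X)$ for $C^j([0,T];X)$, with $T\le1$. For a vector field $w$, let $(\nabla w)_{il}=\partial_iw_l$ and $\omega(w)=(\nabla w)^T-\nabla w$. Then

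$$\nabla(w\cdot b)=(\nabla w)b+(\nabla b)w,\qquad \omega(w)b=b\cdot\nabla w-(\nabla w)b.$$

**Products.** For integers $\alpha,\beta\ge\gamma\ge0$,

$$H^\alpha\cdot H^\beta\subset H^\gamma\quad\text{if }\alpha+\beta-\gamma>d/2.\tag{5}$$

This applies whenever $\alpha+\beta-\gamma\ge s-1$. Set

$$\mathcal Y^m=\bigcap_{0\le 2j\le m}C^j(H^{m-2j}),\qquad \mathcal Z=C(H^{s-1})\cap\bigcap_{j=1}^kC^j(H^{s-2j}).$$

By (5), $\mathcal Y^s$ and $\mathcal Y^{s+1}$ are algebras and $\mathcal Y^s\cdot\mathcal Z\subset\mathcal Z$. For smooth $\phi$, the map $\sigma\mapsto\phi(r_b+\sigma)-\phi(r_b)$ is Lipschitz on bounded subsets of $\mathcal Y^{s+1}$ on which $r$ stays in a compact subset of $J$. The jet maps $W_0\mapsto W_j$ are Lipschitz in the same sense.

**Elliptic regularity** ([16, Ch. 5], localized if $\Omega$ is unbounded). If $w\cdot n=0$ and $m\ge1$, then

$$\|w\|_m\le C\big(\|w\|_0+\|\operatorname{div}w\|_{m-1}+\|\omega(w)\|_{m-1}\big),\tag{E}$$

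and $w\in H^m$ whenever the right side is finite.

Let $G\subset L^2$ be the closed subspace of gradients, $Q$ the orthogonal projection onto $G$, and $P=1-Q$. The field $Pw$ is divergence free, tangent to $\partial\Omega$, and has the same curl as $w$. Thus $P$ and $Q$ are bounded on every $H^m$.

Let $V=H^1$ in case (N) and $V=H^1_0$ in case (D). Define $Sh,\Pi f\in V$ by

$$(Sh,\chi)_{H^1}=\int h\chi,\qquad(\Pi f,\chi)_{H^1}=\int f\cdot\nabla\chi\qquad(\chi\in V).$$

Then $S:H^m\to H^{m+2}$ and $\Pi:H^m\to H^{m+1}$ are bounded for $m\ge0$. The operator $S$ inverts $1-\Delta$ under the scalar boundary condition in (3). By definition,

$$h=Sh+\Pi\nabla h\qquad(h\in V).\tag{6}$$

**Transport** ([5, Ch. 3]). Let $b\in L^\infty(0,T;H^s)$ be tangent to $\partial\Omega$, so that its flow preserves $\Omega$. Let $\mathcal B$ be a constant bilinear map. For $q(0)\in H^{s-1}$, the system $\partial_tq+b\cdot\nabla q=\mathcal B(\nabla b,q)$ has a solution in $C(H^{s-1})$, unique in $L^\infty(L^2)$, and

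$$\|q(t)\|_{s-1}\le C\|q(0)\|_{s-1}\exp\Big(C\int_0^t\|b\|_s\Big).$$

When $\mathcal B=0$, the same holds in $H^s$.

## 3. The linear problem

Call $\bar W=(\bar\sigma,\bar u)\in\mathcal Y^{s+1}\times\mathcal Y^s$ *admissible* if its norm is at most $M$, $\bar\sigma(t)\in V$, $\bar u\cdot n=0$, and $\bar r=r_b+\bar\sigma$ stays in a fixed compact neighbourhood of $J_0$ in $J$. Bars on $\rho,\kappa,a,g$ denote evaluation at $\bar r$.

For admissible $\bar W$, consider the equation

$$\partial_tW+\mathcal LW=F_0\tag{7}$$

with boundary conditions (3), where

$$\mathcal LW=\begin{pmatrix}\bar a\operatorname{div}u+\Pi[\bar u\cdot\nabla\nabla\sigma+(\nabla u)\nabla\bar r]\\ Q[\bar u\cdot\nabla u]+P[\omega(u)\bar u]-\nabla(\bar\kappa\Delta\sigma)\end{pmatrix},\qquad F_0=\begin{pmatrix}-S(\bar u\cdot\nabla\bar r)-\Pi[\bar u\cdot\nabla\nabla r_b]\\ \nabla(\bar\kappa\Delta r_b-\bar g)\end{pmatrix}.$$

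When $W=\bar W$, equation (7) is exactly (2). For the second component, use $P[\omega(u)u]=P[u\cdot\nabla u]$. For the first, apply (6) to $h=u\cdot\nabla r$. This function lies in $V$ because, in case (D), $u$ is tangent and $r$ is locally constant on $\partial\Omega$.

Let $\mathcal D$ be the set of $W\in\mathbb H^2$ that satisfy (3) and, in case (D), also $\operatorname{div}u|_{\partial\Omega}=0$. On $\mathbb H^0$ we use the weighted norm

$$|W|_t^2=\|\sigma\|_1^2+\int\bar\rho(t)|u|^2,$$

with inner product $\langle\cdot,\cdot\rangle_t$.

**Lemma 1.** *For $W\in\mathcal D$ we have $|\langle\mathcal LW,W\rangle_t|\le c|W|_t^2$. Moreover $|\cdot|_t\le e^{c|t-\tau|}|\cdot|_\tau$. The constant $c$ depends on $\bar W$ only through bounds for $\bar u$ in $W^{1,\infty}$, $\bar r$ in $W^{2,\infty}$ and $\partial_t\bar r$ in $L^\infty$.*

*Proof.* The function $h=\bar u\cdot\nabla\sigma+u\cdot\nabla\bar r$ lies in $V$, so (6) gives

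$$\Pi[\bar u\cdot\nabla\nabla\sigma+(\nabla u)\nabla\bar r]=h-Sh-\Pi[(\nabla\bar u)\nabla\sigma+(\nabla^2\bar r)u].$$

Since $d\rho/dr=1/\kappa$, we have $\bar a\operatorname{div}u+u\cdot\nabla\bar r=\bar\kappa\operatorname{div}(\bar\rho u)$. Also

$$Q[\bar u\cdot\nabla u]+P[\omega(u)\bar u]=\bar u\cdot\nabla u+P[(\nabla\bar u)u].$$

Hence

$$\mathcal LW=\mathcal L_0W+\bar u\cdot\nabla W+\mathcal RW,\qquad \mathcal L_0W=\big(\bar\kappa\operatorname{div}(\bar\rho u),\ \nabla(\bar\kappa(1-\Delta)\sigma)\big),\tag{8}$$

where $\mathcal R$ is bounded on $\mathbb H^0$.

On $\partial\Omega$, either $\partial_n\sigma=0$ or $\operatorname{div}(\bar\rho u)=0$. Using this and then $u\cdot n=0$, we find

$$(\bar\kappa\operatorname{div}(\bar\rho u),\sigma)_{H^1}=\int\bar\kappa\operatorname{div}(\bar\rho u)(1-\Delta)\sigma=-\int\bar\rho u\cdot\nabla(\bar\kappa(1-\Delta)\sigma).$$

Thus $\langle\mathcal L_0W,W\rangle_t=0$. The transport term contributes $O(|W|_t^2)$ after integration by parts, since $\bar u\cdot n=0$. The comparison of norms follows from the bound on $\partial_t\bar\rho$. ∎

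Now split $u=p+v$ with $p=Qu$ and $v=Pu$, and put $U=(\sigma,p)$. Then (7) is equivalent to the triangular system

$$\partial_tv+P[\omega(v)\bar u]=0,\tag{9}$$

$$\partial_tU+A(t)U=F:=F_0-\big(\Pi[(\nabla v)\nabla\bar r],\ Q[\bar u\cdot\nabla v]\big).\tag{10}$$

Here $A(t)$ is the restriction of $\mathcal L$ to the time-independent domain $D$, where

$$X^j=\mathbb H^{2j}\cap(V\times G),\qquad D=\mathcal D\cap X^1,\qquad D^j=D\cap X^j.$$

Note that $A(t)$ maps $D$ into $X^0$.

## 4. The kernel component

**Lemma 2.** *Let $v_0=Pv_0\in H^s$. Then (9) has a solution $v=Pv\in C(H^s)$ with $v(0)=v_0$ and $\|v(t)\|_s\le Ce^{C(M)t}\|v_0\|_s$. Moreover*

$$\|\nabla v\|_{\mathcal Z}+\|\partial_tv\|_{\mathcal Z}\le C(M)\|v_0\|_s.\tag{11}$$

*Consequently $F\in C^i(X^{k-i})$ for $1\le i\le k$, with norms at most $C(M)(1+\|v_0\|_s)$.*

*Proof.* Transport $v_0$ as a one-form, that is, solve

$$\partial_tq+\bar u\cdot\nabla q+(\nabla\bar u)q=0,\qquad q(0)=v_0.$$

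Then $q\in C(H^{s-1})$, and its curl $\omega=\omega(q)$ solves

$$\partial_t\omega+\bar u\cdot\nabla\omega+(\nabla\bar u)\omega+\omega(\nabla\bar u)^T=0.\tag{12}$$

So $\omega\in C(H^{s-1})$ as well. By (E), $v=Pq$ lies in $C(H^s)$ and satisfies the first bound. The equation for $q$ reads $\partial_tq+\omega\bar u+\nabla(\bar u\cdot q)=0$, and applying $P$ gives (9).

By (9), $\partial_tv\in C(H^{s-1})$, so $\nabla v\in C(H^{s-1})\cap C^1(H^{s-2})$. Suppose that $\nabla v\in C^l(H^{s-2l})$ for $1\le l\le j$. Then (9) and (5) give $\partial_tv\in C^j(H^{s-2j})$. If $j<k$, it follows that $\nabla v\in C^{j+1}(H^{s-2j-2})$. Induction on $j$ proves (11).

The assertion about $F$ follows from $\mathcal Y^s\cdot\mathcal Z\subset\mathcal Z$ and the mapping properties of $S$, $\Pi$ and $Q$. ∎

The essential point is that $\partial_t^k\nabla v\in C(L^2)$, although $\partial_t^k\bar u$ is only in $C(L^2)$.

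## 5. The dispersive component

**Lemma 3.** *The operators $A(t)$ have the following properties.*

**(a)** *$A\in C^i([0,T];L(D^{j+i},X^j))$ for $i\ge1$, $j\ge0$, $i+j\le k$.*

**(b)** *For each $t$, the operator $-A(t)-c$ with domain $D$ generates a contraction semigroup on $(X^0,|\cdot|_t)$.*

**(c)** *If $U\in D$ and $A(t)U\in X^j$ with $j\le k-1$, then $U\in X^{j+1}$.*

*The norms in (a) are at most $C(M)$, and in these norms $A$ is a Lipschitz function of $\bar W$. In (c),*

$$\|U\|_{X^{j+1}}\le C\big(\|\bar W(t)\|_{\mathbb H^s}\big)\big(\|A(t)U\|_{X^j}+\|U\|_{X^0}\big).\tag{13}$$

*Proof.* (a) If $U\in D^{j+i}$, then $\nabla p$ and $\nabla^2\sigma$ lie in $H^{2j+2i-1}$. The coefficients $\partial_t^i\bar a$, $\partial_t^i\bar\kappa$ lie in $C(H^{s+1-2i})$, and $\partial_t^i\bar u$, $\partial_t^i\nabla\bar r$ lie in $C(H^{s-2i})$. So it suffices to note that, by (5),

$$H^{s+1-2i}\cdot H^{2j+2i-1}\subset H^{2j+1},\qquad H^{s-2i}\cdot H^{2j+2i-1}\subset H^{2j}.$$

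(c) Suppose that $U\in\mathbb H^m$ with $1\le m\le2j+1$. The $\Pi$-term of $AU$ is in $H^m$ and the $Q$-term is in $H^{m-1}$. Hence $\bar a\operatorname{div}p$ and $\bar\kappa\Delta\sigma$ lie in $H^m$. Elliptic regularity gives

$$\|U\|_{\mathbb H^{m+1}}\le C(\|AU\|_{X^j}+\|U\|_{\mathbb H^m}).$$

Iterating up to $m=2j+1$ and interpolating proves (c) and (13).

(b) We first show that $1+\mathcal L_0:D\to X^0$ is onto. Given $(f,q)\in V\times G$, we seek $\mu\in H^1$ with

$$\int S(\mu/\bar\kappa)\,\frac{\eta}{\bar\kappa}+\int\bar\rho\,\nabla\mu\cdot\nabla\eta=\int\frac{f\eta}{\bar\kappa}+\int\bar\rho\,q\cdot\nabla\eta\qquad(\eta\in H^1).$$

For $\eta=\mu$, the left side equals $\|Sh\|_1^2+\int\bar\rho|\nabla\mu|^2$, where $h=\mu/\bar\kappa$. It is coercive on $H^1$, because

$$\|h\|_0\le C\|Sh\|_2\le\varepsilon\|Sh\|_3+C_\varepsilon\|Sh\|_1\le C\varepsilon\|h\|_1+C_\varepsilon\|Sh\|_1.$$

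So $\mu$ exists by the Lax–Milgram theorem. Put $\sigma=S(\mu/\bar\kappa)\in H^3$ and $p=q-\nabla\mu\in G$. Then

$$p+\nabla(\bar\kappa(1-\Delta)\sigma)=q,\qquad \sigma+\bar\kappa\operatorname{div}(\bar\rho p)=f,\qquad p\cdot n=0.$$

The middle equation says that $\bar a\operatorname{div}p=f-\sigma-p\cdot\nabla\bar r$. Two applications of (E) give $p\in H^2$, and then $\operatorname{div}p\in V$. Thus $(\sigma,p)\in D$.

Since $\langle\mathcal L_0U,U\rangle_t=0$, the operator $\mathcal L_0|_D$ is maximal accretive. In particular it is densely defined, and by the open mapping theorem its graph norm is equivalent to the $X^1$ norm.

By Lemma 1, $A-\mathcal L_0+c$ is accretive. By (8) it is bounded from $\mathbb H^1$ to $\mathbb H^0$, so it has relative bound zero with respect to $\mathcal L_0$. An accretive perturbation with relative bound less than one preserves maximal accretivity [14, §3.3]. This proves (b). ∎

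We use **Kato's theorem** in the following form ([12], [14, §§5.4–5.5]). Assume $A\in C^1([0,T];L(D,X^0))$, property (b), and the comparison of norms in Lemma 1. Then there is an evolution operator $E(t,\tau)$, strongly continuous on $X^0$ and on $D$, with

$$|E(t,\tau)U|_t\le e^{2c(t-\tau)}|U|_\tau.$$

For $U_0\in D$ and $F\in C^1(X^0)$, Duhamel's formula gives the unique solution of $U'+AU=F$, $U(0)=U_0$, in $C(D)\cap C^1(X^0)$.

Put $\mathcal X^k=\bigcap_{j=0}^kC^j(X^{k-j})$.

**Lemma 4.** *Let $A$ be any family satisfying (a)–(c). Let $F\in C^i(X^{k-i})$ for $1\le i\le k$, and let $U_0\in X^k$. Suppose that the jets defined by*

$$U_{j+1}=F^{(j)}(0)-\sum_{i=0}^j\binom jiA^{(i)}(0)U_{j-i}$$

*satisfy $U_0,\dots,U_{k-1}\in D$. Then the solution of $U'+AU=F$, $U(0)=U_0$, lies in $\mathcal X^k$.*

*Proof.* We use induction on $k$ and a classical substitution (compare [12] and [15, §A.3]). The case $k=1$ is Kato's theorem.

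Let $k\ge2$, fix $\lambda>c$, and put $R=(\lambda+A)^{-1}$ and $B=A'R$. By (b) and (c), $R(t):X^j\to D^{j+1}$ is an isomorphism for $j\le k-1$. By (a) it is $C^1$ in $t$, with $R'=-RB$. Leibniz's rule and induction on $i$ give

$$R\in C^i(L(X^{j+i},D^{j+1})),\qquad B\in C^i(L(X^{j+i},X^j))\qquad(i,j\ge0,\ i+j\le k-1).$$

In particular $B(t)$ is bounded on each of $X^0,\dots,X^{k-1}$. Therefore $A-B$ satisfies (a)–(c) with $k-1$ in place of $k$ and a larger $c$.

Formally, $Y=\lambda U-U'=(\lambda+A)U-F$ solves

$$Y'+(A-B)Y=\lambda F-F'+BF,\qquad Y(0)=\lambda U_0-U_1\in X^{k-1}.\tag{14}$$

The right side lies in $\mathcal X^{k-1}$. The same computation, applied to Taylor coefficients at $t=0$, shows that the jets of (14) are $\lambda U_j-U_{j+1}$. These lie in $D$ for $j\le k-2$. By induction, (14) has a solution $Y\in\mathcal X^{k-1}$ with values in $D$.

Now define $U=R(Y+F)\in C(D^k)$. Then $U(0)=U_0$ and

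$$U'=R\big(Y'+F'-B(Y+F)\big)=R(\lambda F-AY)=\lambda U-Y.$$

Hence $U'+AU=F$. The identity $U'=\lambda U-Y$ also gives $U\in\mathcal X^k$. ∎

### Estimates

Let $U\in\mathcal X^k$ solve (10), with $\|v_0\|_s\le C(M)$, and put $N=\|U\|_{\mathcal X^k}$. Define

$$f_j=F^{(j)}-\sum_{i=1}^j\binom jiA^{(i)}U^{(j-i)}\qquad(0\le j\le k).$$

Then

$$U^{(j+1)}+AU^{(j)}=f_j\qquad(j<k).\tag{15}$$

Lemma 2 and Lemma 3(a) give

$$\|f_k\|_{C(X^0)}+\sum_{j<k}\|f_j'\|_{C(X^{k-1-j})}\le C(M)(1+N).\tag{16}$$

Take time difference quotients in (15) with $j=k-1$, apply Duhamel's formula, and pass to the limit. For $Z=U^{(k)}$ this gives

$$Z(t)=E(t,0)U_k+\int_0^tE(t,\tau)f_k(\tau)\,d\tau.\tag{17}$$

In the weighted norm at time zero, we obtain

$$|Z(t)|_0\le e^{C(M)t}|U_k|_0+tC(M)(1+N).\tag{18}$$

Subtract from (15) its value at $t=0$. By (16) and Lemma 3(a),

$$\big\|A(0)(U^{(j)}(t)-U_j)+U^{(j+1)}(t)-U_{j+1}\big\|_{X^{k-1-j}}\le tC(M)(1+N).\tag{19}$$

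Also $\|U^{(j)}(t)-U_j\|_{X^0}\le tN$ for $j<k$. Apply (13) at time zero, successively for $j=k-1,\dots,0$:

$$\sum_{j=0}^k\|U^{(j)}(t)-U_j\|_{X^{k-j}}\le C_0\|Z(t)-U_k\|_{X^0}+tC(M)(1+N).\tag{20}$$

Here and below, $C_0$ depends on the data only through $J_0$ and a bound for $\|\bar W(0)\|_{\mathbb H^s}$. It does not depend on $M$.

## 6. Existence and uniqueness

Fix $W_0\in\mathcal M^s$. Let $\mathcal K$ be the set of admissible $\bar W$ with $\partial_t^j\bar W(0)=W_j$ for $j\le k$. The condition on the range of $\bar r$ is automatic when $MT$ is small, since $\|\bar\sigma(t)-\sigma_0\|_{L^\infty}\le CMt$.

### Step 1. The set $\mathcal K$ is nonempty for $M\ge C_0$

Let $\Lambda\ge1$ be self-adjoint on a Hilbert space, and let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. If $h_j\in\operatorname{Dom}\Lambda^{k-j}$, the spectral theorem shows that

$$h(t)=\sum_{j=0}^k\frac{t^j}{j!}\chi(t\Lambda)h_j$$

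belongs to $\bigcap_iC^i(\operatorname{Dom}\Lambda^{k-i})$ and has jets $h_j$. Extending the $W_j$ to $\mathbb R^d$ and taking $\Lambda=1-\Delta$, we obtain $(\tilde\sigma,\tilde u)\in\mathcal Y^{s+1}\times\mathcal Y^s$ with jets $W_j$.

Next take $\Lambda$ on $L^2(\Omega)$ with $\operatorname{Dom}\Lambda^k=H^s\cap H^1_0$. Grisvard's interpolation theorem [10], localized if $\Omega$ is unbounded, gives

$$\operatorname{Dom}\Lambda^{k-j}=[L^2,H^s\cap H_0^1]_{1-j/k}=H^{s-2j}\cap H^1_0\qquad(j<k).$$

Let $\nu$ be a smooth extension of $n$, bounded with all its derivatives. By compatibility, there is $h\in\mathcal Y^s$ that vanishes on $\partial\Omega$ and has jets $\nu\cdot u_j$. Then

$$\bar\sigma=S\tilde\sigma+\Pi\nabla\tilde\sigma,\qquad\bar u=\tilde u+(h-\nu\cdot\tilde u)\nu$$

defines an element of $\mathcal K$ with norm at most $C_0$.

### Step 2. The iteration preserves $\mathcal K$

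Given $\bar W\in\mathcal K$, solve (9) with $v_0=Pu_0$.

By compatibility, the jets of $u\cdot\nabla r$ of order at most $k-1$ lie in $V$. So the equivalence of (2) and (7) holds at the level of jets. It follows that the jets of $v$ are $Pu_j$ and that those of (10) are $U_j=(\sigma_j,Qu_j)$.

These satisfy $U_j\in D$ for $j<k$. The only condition still to check is $\operatorname{div}u_j|_{\partial\Omega}=0$ in case (D). It follows by differentiating $\operatorname{div}u=-(\partial_t\sigma+u\cdot\nabla r)/a$, since $\sigma_1,\dots,\sigma_k\in H_0^1$.

Lemma 4 now gives $U\in\mathcal X^k$. Put $\Phi(\bar W)=(\sigma,p+v)$. This function solves (7), has values in $\mathcal D$, and has jets $W_j$.

For $T$ small in terms of $M$, estimates (18) and (20) give $N\le C_0$. Lemma 2 gives $\|v\|_{C(H^s)}\le C_0$, and (11) gives

$$\|\partial_t^jv(t)-Pu_j\|_{s-2j}\le C(M)t\qquad(1\le j\le k).$$

Thus $\Phi(\bar W)$ has norm at most $C_0$. Choosing first $M$ and then $T$, we obtain $\Phi(\mathcal K)\subset\mathcal K$.

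### Step 3. Convergence and uniqueness

Let $\delta$ denote the difference of the quantities associated with two elements of $\mathcal K$. Then

$$\partial_t\delta W+\mathcal L\,\delta W=\delta F_0-(\delta\mathcal L)\tilde W,$$

where $\tilde W$ is the second image under $\Phi$. Neither $\mathcal L$ nor $F_0$ contains derivatives of $\bar u$, and $H^1\cdot H^{s-1}\subset H^1$. So the right side is bounded in $\mathbb H^0$ by $C(M)\|\delta\bar W\|_{\mathbb H^0}$. Lemma 1 gives

$$\frac d{dt}|\delta W|_t^2\le C(M)\big(|\delta W|_t^2+\|\delta\bar W\|_{\mathbb H^0}^2\big).\tag{21}$$

For small $T$, the iterates of $\Phi$ therefore converge in $C(\mathbb H^0)$. By interpolation they converge in $C(\mathbb H^{s-1})$. Since $s\ge4$, the limit $W$ solves (2)–(3). The uniform bounds give $\partial_t^jW\in L^\infty(\mathbb H^{s-2j})$ for $j\le k$.

Any solution as in part 2 of the theorem solves (7) with $\bar W=W$. It has values in $\mathcal D$, because in case (D) the first equation of (2) forces $\operatorname{div}u|_{\partial\Omega}=0$. Estimate (21) uses only bounds on $W$ in $L^\infty(\mathbb H^s)$ and on $\partial_tW$ in $L^\infty(\mathbb H^{s-2})$, and the second bound follows from the first by (2). Gronwall's inequality now proves part 2.

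### Step 4. Continuity in time

We follow the classical argument in [13]. The vorticity of $u$ solves (12) with $\bar u=u\in L^\infty(H^s)$. It therefore lies in $C(H^{s-1})$, and $Pu\in C(H^s)$ by (E).

For the other component, take any times $t_m\downarrow0$ and any sequence $U^m$ chosen among the iterates. The vectors $\partial_t^{k-1}U^m(t_m)-U_{k-1}$ are bounded in $D$ and tend to $0$ in $X^0$. Hence they tend to $0$ weakly in $D$.

By (19), $Z^m(t_m)\rightharpoonup U_k$ in $X^0$, and by (18) this convergence is strong. By (20), $U^m(t_m)\to U_0$ in $X^k$. The iterates are thus equicontinuous in $X^k$ at $t=0$. By weak lower semicontinuity of the norm, $W$ is right-continuous in $\mathbb H^s$ at $t=0$.

For $j<k$, the bounds of Step 3 show that $\partial_t^jW$ is continuous in $\mathbb H^{s-1-2j}\subset\mathbb H^1$. It therefore satisfies (3) at every time. By (2), $\partial_t^k\sigma$ is continuous in the sense of distributions, and it is bounded in $V$. Hence $W(t)\in\mathcal M^s$ for every $t$.

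Restarting at time $t$ and using uniqueness gives right-continuity everywhere. The symmetry $(t,u)\mapsto(-t,-u)$ gives left-continuity. So $W\in C(\mathbb H^s)$, and continuity of the jet maps yields (4). This proves part 1.

## 7. Continuous dependence

Let $W_0^m\to W_0$ in $\mathcal M^s$. For large $m$, the solutions exist on a common interval with a common bound $M$. Each is a fixed point of its map $\Phi$, since Lemma 1 gives uniqueness for (7). By part 2 and interpolation, $W^m\to W$ in $C(\mathbb H^{s-1})$. The initial jets also converge.

Let $\delta$ denote the difference between quantities associated with $W^m$ and with $W$, and put

$$\ell=\limsup_m\|\delta W\|_{\mathcal Y^{s+1}\times\mathcal Y^s}<\infty.$$

We show that $\ell\le CT\ell$ with $C=C(M)$. This gives $\ell=0$ once $T$ is small in terms of $M$.

*The kernel component.* Let $\Theta^m(t,\tau)$ be the propagator of $\partial_t+u^m\cdot\nabla$. For $q\in H^s$,

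$$\|(\Theta^m-\Theta)q\|_{s-1}\le C\|\delta u\|_{C(H^{s-1})}\|q\|_s\to0.$$

By density, $\Theta^m\to\Theta$ strongly on $H^{s-1}$, uniformly in $(t,\tau)$. Since $H^{s-1}$ is an algebra, Duhamel's formula for (12), together with (E), gives

$$\limsup\|\delta v\|_{C(H^s)}\le CT\ell.$$

The induction in Lemma 2, applied to differences, gives

$$\limsup\big(\|\nabla\delta v\|_{\mathcal Z}+\|\partial_t\delta v\|_{\mathcal Z}\big)\le C\ell.$$

Integrating in time, we get $\limsup\|\delta v\|_{\mathcal Y^s}\le CT\ell$.

*The dispersive component.* By these bounds and Lemma 3, the differences $\delta A$, $\delta f_k$ and $\delta f_j'$ have upper limits at most $C\ell$ in the norms of Lemma 3(a) and (16).

Convergence in $C(\mathbb H^{s-1})$ implies that $A^m\to A$ in $C(L(D,X^0))$. For $Y\in D$,

$$(E^m-E)(t,\tau)Y=\int_\tau^tE^m(t,\theta)(A-A^m)(\theta)E(\theta,\tau)Y\,d\theta.$$

Thus $E^m\to E$ strongly on $X^0$, uniformly in $(t,\tau)$. Formula (17) now gives $\limsup\|\delta Z\|_{C(X^0)}\le CT\ell$.

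For $j<k$, equation (15) gives

$$A\,\delta U^{(j)}=-\delta U^{(j+1)}+\delta f_j-(\delta A)\,\partial_t^jU^m.$$

Write each of $\delta f_j$, $\delta A$ and $\delta U^{(j)}$ as its initial value plus a time integral. The last two terms above then have upper limit at most $CT\ell$ in $C(X^{k-1-j})$, and so does $\delta U^{(j)}$ in $C(X^0)$. Applying (13) for $j=k-1,\dots,0$ gives $\limsup\|\delta U\|_{\mathcal X^k}\le CT\ell$. This proves part 3.

## 8. Persistence of regularity

It suffices to gain two derivatives at a time. Assume that $s-2>d/2+1$. Suppose that $W$ satisfies (4) with $s-2$ on $[0,T']$, and with $s$ on compact subintervals of $[0,T')$. By parts 1 and 2, we need only bound

$$N(t)=\sum_{j\le k}\|\partial_t^jW(t)\|_{\mathbb H^{s-2j}}\qquad(t<T').$$

Constants may now depend on $N(0)$ and on the norms of level $s-2$.

If $\alpha,\beta\ge\gamma\ge0$ and $\alpha+\beta-\gamma\ge s-1$, then

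$$\|fh\|_\gamma\le C\big(\|f\|_{\alpha-2}\|h\|_\beta+\|f\|_\alpha\|h\|_{\beta-2}\big),\tag{22}$$

where a term with a negative index is omitted. Indeed, in each Leibniz term the two factors have nonnegative Sobolev indices with sum at least $s-1\ge5$. One index can be lowered by $2$, and the sum still exceeds $d/2$.

Use (22) in place of (5) in the proofs of (11) and Lemma 3(a), and in the $H^{s-1}$ energy estimate for (12). Use Moser's inequality for compositions. Each product then has one factor controlled at level $s-2$, so $\|f_k(t)\|_{X^0}\le C(1+N(t))$. The constant $c$ of Lemma 1 is also controlled at that level. Hence (17) and (12) give

$$y(t):=\|Z(t)\|_{X^0}+\|\omega(u(t))\|_{s-1}\le C+C\int_0^tN(\tau)\,d\tau.\tag{23}$$

It remains to bound $N$ by $y$. By interpolation,

$$N_*:=\sum_{j<k}\|\partial_t^jW\|_{\mathbb H^{s-1-2j}}\le CN^{1/2}.$$

For $j<k$, apply $\partial_t^j$ to the three equations

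$$\operatorname{div}p=-\frac{\partial_t\sigma+u\cdot\nabla r}{a},\qquad\nabla(\kappa\Delta r)=\partial_tp+Q[u\cdot\nabla u]+\nabla g,\qquad\partial_tv=-P[u\cdot\nabla u].$$

The commutators $[\partial_t^j,a^{-1}]\partial_t\sigma$ and $[\partial_t^j,\kappa]\Delta r$ consist of products in

$$H^{s-1-2l}\cdot H^{s-3-2j+2l}\subset H^{s-1-2j}\qquad(1\le l\le j),$$

with both factors controlled at level $s-2$. By (5) and (22),

$$\|\partial_t^j(a^{-1}u\cdot\nabla r)\|_{s-1-2j}+\|\partial_t^j(u\cdot\nabla u)\|_{s-2-2j}+\|\partial_t^j\nabla g\|_{s-2-2j}\le C(1+N_*).$$

Elliptic regularity therefore gives

$$\|U^{(j)}\|_{X^{k-j}}\le C\big(\|U^{(j+1)}\|_{X^{k-j-1}}+1+N_*\big),\qquad\|\partial_t^{j+1}v\|_{s-2-2j}\le C(1+N_*).$$

Also $\|v\|_s\le C(1+y)$ by (E). Altogether $N\le C(1+y+N^{1/2})$, and so $N\le C(1+y)$. By (23) and Gronwall's inequality, $N$ is bounded on $[0,T')$. This proves part 4 and completes the proof of the theorem. ∎
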